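\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fF}{\mathfrak F}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Critical spaces under Navier conditions]{A short proof of the Pr\"uss--Wilke theorem\\ on critical spaces for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss and Wilke proved that the strong and weak Stokes operators with Navier boundary conditions on a bounded $C^3$-domain have a bounded $\cH^\infty$-calculus of angle $0$. They identified the interpolation spaces and deduced well-posedness of the Navier--Stokes equations in critical Besov spaces. We give a short proof of these results by comparing the Stokes resolvent directly with the resolvents of the scalar Dirichlet and Neumann Laplacians. The proof needs no theory of elliptic systems, no estimates for inhomogeneous boundary data, and no previous solvability result for the Stokes system with slip conditions.
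\end{abstract}

\maketitle

\section{Introduction}

In the maximal regularity approach to critical spaces \cite{PW17,PSW18}, most of the effort goes into the linear operator: one needs a bounded $\cH^\infty$-calculus and a description of the interpolation spaces. Pr\"uss and Wilke \cite{PW18} supplied both for the Navier--Stokes equations
\begin{equation}\label{eq:NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\quad \div u=0\quad\text{in }\Omega,\qquad u(0)=u_0,
\end{equation}
with the \emph{Navier boundary conditions}
\begin{equation}\label{eq:BC}
u\cdot\nu=0,\qquad P_\Sigma(\nabla u+\nabla u^T)\nu+\alpha u=0\quad\text{on }\Sigma .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with boundary $\Sigma\in C^3$ and outer normal $\nu$, $P_\Sigma=I-\nu\otimes\nu$, and $\alpha\ge0$ is a constant. This note obtains their results by a shorter route.

Throughout, $1<p,q<\infty$. We omit $\Omega$ and the number of components from the notation for function spaces. Functions are complex valued, $(\cdot|\cdot)$ is the bilinear $L_q$-$L_{q'}$ pairing on $\Omega$, and $(\nabla u)_{ij}=\partial_ju_i$. Let $\PP$ be the Helmholtz projection, $L_{q,\sigma}=\PP L_q$, and
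$$\cN_q=\{u\in H^2_q:\ u\text{ satisfies \eqref{eq:BC}}\}.$$
The \emph{strong Stokes operator} in $L_{q,\sigma}$ is $A_N=-\PP\Delta$ with $D(A_N)=\cN_q\cap L_{q,\sigma}$. We put $H^0_{q,\sigma}=L_{q,\sigma}$ and, for $s>0$,
$$H^s_{q,\sigma}=H^s_q\cap L_{q,\sigma},\quad B^s_{qp,\sigma}=B^s_{qp}\cap L_{q,\sigma},\quad
H^{-s}_{q,\sigma}=(H^s_{q',\sigma})',\quad B^{-s}_{qp,\sigma}=(B^s_{q'p',\sigma})'.$$
The \emph{weak Stokes operator} in $H^{-1}_{q,\sigma}$ has domain $H^1_{q,\sigma}$ and is given by
$$\langle A_{N,w}u,v\rangle=\mathfrak a(u,v):=(\nabla u|\nabla v)+\int_\Sigma(L_\Sigma+\alpha)u\cdot v,\qquad v\in H^1_{q',\sigma},$$
where $L_\Sigma=-\nabla_\Sigma\nu$ is the Weingarten tensor.

The remaining spaces are also those of \cite{PW18}. We set $B^0_{qp,\sigma}=(H^{-1}_{q,\sigma},H^1_{q,\sigma})_{1/2,p}$. The space ${}_\|H^s_{q,\sigma}$ equals $H^s_{q,\sigma}$ for $s<1+1/q$, consists of the fields in $H^s_{q,\sigma}$ satisfying \eqref{eq:BC} for $s>1+1/q$, and equals $L_{q,\sigma}\cap[L_q,\cN_q]_{s/2}$ for $s=1+1/q$. The space ${}_\|B^s_{qp,\sigma}$ is defined likewise, with the real method.

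\begin{The}\label{thm:main}
\begin{enumerate}
\item[(a)] $A_N$ and $A_{N,w}$ have the same spectrum. It is a discrete subset of $[0,\infty)$, and does not contain $0$ if $\alpha>0$.
\item[(b)] Let $\omega\in\R$ satisfy $\sigma(\omega+A_N)\subset(0,\infty)$; this allows every $\omega>0$, and $\omega=0$ if $\alpha>0$. Then $\omega+A_N$ and $\omega+A_{N,w}$ have a bounded $\cH^\infty$-calculus with $\cH^\infty$-angle $0$.
\item[(c)] For $0<\theta<1$, with equivalent norms,
\begin{align*}
[L_{q,\sigma},D(A_N)]_\theta&={}_\|H^{2\theta}_{q,\sigma},&(L_{q,\sigma},D(A_N))_{\theta,p}&={}_\|B^{2\theta}_{qp,\sigma},\\
[H^{-1}_{q,\sigma},H^1_{q,\sigma}]_\theta&=H^{2\theta-1}_{q,\sigma},&(H^{-1}_{q,\sigma},H^1_{q,\sigma})_{\theta,p}&=B^{2\theta-1}_{qp,\sigma}.
\end{align*}
\end{enumerate}
\end{The}

As a consequence, \eqref{eq:NS}--\eqref{eq:BC} is well-posed in the critical spaces $B^{d/q-1}_{qp,\sigma}$ in the weak setting and ${}_\|B^{d/q-1}_{qp,\sigma}$ in the strong setting. The precise statement is Theorem \ref{thm:crit}. Together with Corollary \ref{cor:reg}, the two theorems contain Theorems 3.1, 3.5, 4.1 and 4.2 of \cite{PW18}.

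The half-space was treated by Saal \cite{Sa06}. For a flat boundary, \eqref{eq:BC} visibly decouples into scalar conditions, a fact used for instance in \cite{AL}. For curved boundaries, the proofs known to us pass through the perfect-slip, or Hodge, conditions. The proof in \cite{PW18} starts from the $\cH^\infty$-calculus for elliptic systems \cite{DDHPV}, restricts the Hodge Laplacian to solenoidal fields, extrapolates to $H^{-1}_{q,\sigma}$, perturbs there, and returns to $L_{q,\sigma}$. The last step needs the $H^2_q$-theory of the Stokes system with Navier conditions, which is taken from \cite{BKP}. Amrouche, Escobedo and Ghosh \cite{AEG} use this scheme for imaginary powers with variable friction, and Shao, Simonett and Wilke \cite{SSW} use it on manifolds. Kunstmann \cite{Ku} treats uniform $C^{2,1}$-domains. Building on the $L_q$-theory of Hobus and Saal \cite{HS}, he proves Gaussian bounds for the Hodge Laplacian and then perturbs the boundary condition, using resolvent estimates with inhomogeneous boundary data. These later papers cover settings that we do not consider.

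Our proof never changes the boundary condition by perturbation. It rests on two observations.
\begin{itemize}
\item Multiplication by explicit matrix fields $J$ and $R$, with $RJ=I$, converts \eqref{eq:BC} \emph{exactly} into one scalar Dirichlet condition and $d$ scalar Neumann conditions, and back.
\item Under \eqref{eq:BC}, the pressure gradient is a \emph{first order} operator applied to $u$.
\end{itemize}
If $B$ denotes $1-\Delta$ with these scalar conditions, a Neumann series then gives
$$(\lambda+\omega+A_N)^{-1}=R(\lambda+B)^{-1}J+O(|\lambda|^{-3/2}).$$
This one formula yields solvability, $H^2_q$-regularity and the $\cH^\infty$-calculus.

Several ingredients have precedents. The extension $-\PP\Delta-\nabla\div$ of the Stokes operator goes back to Grubb and Solonnikov \cite{GS} and to Liu, Liu and Pego \cite{LLP}. That slip conditions lower the order of the pressure is familiar from the $L_2$-theory, see \cite{CQ,MR}. Removing a Robin term by an exponential factor is a classical device, and integrating a resolvent remainder is the usual argument for lower order perturbations \cite{AHS}. The projection $Q$ in Section \ref{sec:weak} is the one in \cite{PW18}; for no-slip conditions it is due to Fujita and Morimoto \cite{FM}, see also \cite{Gi}. What we add is the exact reduction to scalar problems and its combination with the pressure identity.

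Section \ref{sec:strong} treats the strong operator. Section \ref{sec:weak} identifies the interpolation spaces and shows that the weak operator is similar to the strong one. Section \ref{sec:crit} deals with the nonlinear problem, and Section \ref{sec:D} records the no-slip case. Apart from general interpolation theory and Sobolev embeddings, the results quoted for Navier conditions are those labelled (H), (S), (I) and (M) below.

\section{The strong Stokes operator with Navier boundary conditions}\label{sec:strong}

We write $\Lambda_\phi=\{z\ne0:|\arg z|<\phi\}$ and use two classical facts.

\smallskip\noindent
\textbf{(H)} \emph{The Helmholtz projection} \cite{SS}, \cite[Ch.~2]{Gr}. $\PP$ is a bounded projection in $L_q$ with kernel $\nabla H^1_q$. It is symmetric, so $(L_{q,\sigma})'=L_{q',\sigma}$, and it is bounded in $H^1_q$. The space $L_{q,\sigma}$ is the closure of the solenoidal test fields, and also the annihilator of $\nabla C^\infty(\overline\Omega)$. A field with a trace lies in $L_{q,\sigma}$ if and only if $\div u=0$ and $u\cdot\nu=0$.

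\smallskip\noindent
\textbf{(S)} \emph{The scalar Laplacians} \cite[Ch.~2]{Gr}, \cite{DR,Ou}. In $L_q(\Omega)$, consider $-\Delta$ on the functions in $H^2_q(\Omega)$ with Dirichlet, or with Neumann, boundary condition. Its spectrum lies in $[0,\infty)$, and $1-\Delta$ is sectorial with a bounded $\cH^\infty$-calculus of angle $0$.

\smallskip
By (S), the diagonal operator
$$B=1-\Delta,\qquad D(B)=\{(b_0,b)\in H^2_q(\Omega)\times H^2_q(\Omega)^d:\ b_0=0,\ \partial_\nu b=0\text{ on }\Sigma\}$$
has a bounded $\cH^\infty$-calculus of angle $0$. Since $\|b\|_{H^1_q}^2\le C\|b\|_{L_q}\|b\|_{H^2_q}$, for each $\phi\in(0,\pi/2)$ we have
\begin{equation}\label{eq:B}
\|(\lambda+B)^{-1}\|_{L_q\to H^k_q}\le C(1+|\lambda|)^{k/2-1},\qquad \lambda\in\overline{\Lambda_{\pi-\phi}},\quad k=0,1,2.
\end{equation}

\subsection{The boundary conditions}
Choose $\rho\in C^3(\R^d)$ equal near $\Sigma$ to the signed distance, negative in $\Omega$. Put
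$$n=\nabla\rho\in C^2,\qquad \Pi=I-n\otimes n\in C^2,\qquad L=-\nabla^2\rho\in C^1 .$$
Near $\Sigma$ we have $|n|=1$, hence $Ln=0$. On $\Sigma$, therefore, $n=\nu$, $\Pi=P_\Sigma$, $L=L_\Sigma$, $\partial_\nu n=0$ and $\partial_\nu\Pi=0$.

Suppose that $u$ and $\nabla u$ have traces and that $u\cdot\nu=0$. Then $0=\Pi\nabla(u\cdot n)=\Pi(\nabla u)^T\nu-Lu$ on $\Sigma$. Moreover $(\nabla u-\nabla u^T)\nu$ is tangential, by skew-symmetry. So the second condition in \eqref{eq:BC} is equivalent to each of the following well-known forms (cf.\ \cite{MM}):
\begin{align}
\Pi\partial_\nu u+Su&=0,&S&:=L+\alpha,\label{eq:robin}\\
(\nabla u-\nabla u^T)\nu+Mu&=0,&M&:=2L+\alpha.\label{eq:curl}
\end{align}
From \eqref{eq:robin} we obtain Green's formula
\begin{equation}\label{eq:green}
(-\Delta u|v)=\mathfrak a(u,v),\qquad u\in\cN_q,\quad v\in H^1_{q'},\ v\cdot\nu=0 .
\end{equation}
Note that $\mathfrak a$ is symmetric.

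\begin{Lem}\label{lem:JR}
There are matrix fields $J$ and $R$ of class $C^2(\overline\Omega)$, of sizes $(d+1)\times d$ and $d\times(d+1)$, such that
$$RJ=I,\qquad J\cN_q\subset D(B),\qquad R\,D(B)\subset\cN_q .$$
Moreover, if $u$ and $\nabla u$ have traces, then $u$ satisfies \eqref{eq:BC} if and only if $Ju$ satisfies the boundary conditions of $B$.
\end{Lem}

\begin{proof}
We first construct an invertible $T\in C^2(\overline\Omega)^{d\times d}$ with $T=I$ and $\partial_\nu T=S$ on $\Sigma$. Since $S$ is only $C^1$, we mollify. Take $\eta\in C_c^\infty(\R^d)$ with $\int\eta=1$ and put $\Phi(x,t)=t\int S(x-ty)\eta(y)\,dy$. Integration by parts in $y$ gives
$$\partial_{x_j}\Phi=\int S(x-ty)\,\partial_j\eta(y)\,dy,\qquad \partial_t\Phi=\int S(x-ty)\big(\eta-\div(y\eta)\big)(y)\,dy .$$
Both are $C^1$, so $\Phi\in C^2$. As $\Phi(x,0)=0$ and $\partial_t\Phi(x,0)=S(x)$, the field $T(x)=\exp\Phi(x,\rho(x))$ has the required properties. Now define
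$$Ju=(n\cdot Tu,\ \Pi Tu),\qquad R(b_0,b)=T^{-1}\big((2-|n|^2)b_0\,n+\Pi b\big).$$
The identity $(2-|n|^2)\,n\otimes n+\Pi^2=I$ shows that $RJ=I$. On $\Sigma$ we have
$$n\cdot Tu=u\cdot\nu,\qquad \partial_\nu(\Pi Tu)=\Pi\partial_\nu u+\Pi Su,$$
and $\Pi Su=Su$ if $u\cdot\nu=0$. By \eqref{eq:robin}, this proves the last assertion, and hence $J\cN_q\subset D(B)$. Finally, $JR(b_0,b)=(b_0,\Pi b)$ near $\Sigma$, and $\partial_\nu\Pi=0$. Thus $JR$ maps $D(B)$ into itself, which gives $R\,D(B)\subset\cN_q$.
\end{proof}

\subsection{The pressure}
With the divergence of a matrix taken row by row, define
$$W(u)=Mu\otimes n-n\otimes Mu,\qquad K_0u=(I-\PP)\div W(u).$$
The operator $K_0$ is bounded from $H^1_q$ to $L_q$.

\begin{Lem}\label{lem:pressure}
Every $u\in\cN_q$ satisfies
\begin{equation}\label{eq:pressure}
\Delta u+K_0u=\PP\Delta u+\nabla\div u .
\end{equation}
If, in addition, $f:=(z-\Delta-K_0)u\in L_{q,\sigma}$ for some $z\notin(-\infty,0]$, then $u\in D(A_N)$ and $(z+A_N)u=f$.
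\end{Lem}

\begin{proof}
The matrix field $Z=\nabla u-\nabla u^T+W(u)\in H^1_q$ is skew-symmetric. On $\Sigma$, $Mu$ is tangential, so $W(u)\nu=Mu$, and $Z\nu=0$ by \eqref{eq:curl}. Hence
$$(\div Z|\nabla\varphi)=\int_\Sigma Z\nu\cdot\nabla\varphi-(Z|\nabla^2\varphi)=0,\qquad\varphi\in C^\infty(\overline\Omega).$$
So $I-\PP$ annihilates $\div Z=\Delta u-\nabla\div u+\div W(u)$. This is \eqref{eq:pressure}.

For the second claim, \eqref{eq:pressure} gives $zu-\nabla\div u=f+\PP\Delta u\in L_{q,\sigma}$. Thus, for $\varphi\in H^2_{q'}$ with $\partial_\nu\varphi=0$,
$$0=(zu-\nabla\div u|\nabla\varphi)=-(\div u|z\varphi-\Delta\varphi).$$
By (S), the functions $z\varphi-\Delta\varphi$ exhaust $L_{q'}$. So $\div u=0$, and the claim follows from \eqref{eq:pressure}.
\end{proof}

\subsection{The resolvent problem}
Fix $\omega\in\R$ and $\phi\in(0,\pi/2)$, and write $A=\omega+A_N$. Since $R\in C^2$, the second order terms cancel in
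$$K:=(\omega-\Delta-K_0)R-R(1-\Delta),$$
so $K$ is bounded from $H^1_q$ to $L_q$. For $\lambda\in\overline{\Lambda_{\pi-\phi}}$, the operator $U(\lambda)=R(\lambda+B)^{-1}J$ maps $L_q$ into $\cN_q$, by Lemma \ref{lem:JR}. As $RJ=I$,
$$(\lambda+\omega-\Delta-K_0)U(\lambda)=I+E(\lambda),\qquad E(\lambda):=K(\lambda+B)^{-1}J .$$
By \eqref{eq:B}, $\|E(\lambda)\|_{L_q\to L_q}\le C|\lambda|^{-1/2}$. For large $|\lambda|$ and $f\in L_{q,\sigma}$, Lemma \ref{lem:pressure} therefore shows that
$$u=U(\lambda)(I+E(\lambda))^{-1}f$$
lies in $D(A_N)$ and solves $(\lambda+A)u=f$. So $\lambda+A$ is surjective for large $|\lambda|$, and the same holds with $q'$ in place of $q$. By \eqref{eq:green}, the operators $A$ in $L_{q,\sigma}$ and in $L_{q',\sigma}$ satisfy $(Au|v)=(u|Av)$. Surjectivity for one exponent thus gives injectivity for the other.

Consequently $\lambda+A$ is bijective for large $|\lambda|$, its inverse is bounded from $L_{q,\sigma}$ to $H^2_q$, and
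\begin{equation}\label{eq:key}
\big\|(\lambda+A)^{-1}f-R(\lambda+B)^{-1}Jf\big\|_{L_q}\le C(1+|\lambda|)^{-3/2}\|f\|_{L_q},\qquad f\in L_{q,\sigma}.
\end{equation}
In particular, $A_N$ is closed and has compact resolvent. It is densely defined by (H), and its dual is the operator $A_N$ in $L_{q',\sigma}$.

\subsection{Spectrum and $\cH^\infty$-calculus}
The spectrum of $A_N$ consists of isolated eigenvalues. To locate it we may assume $q\ge2$, by duality. Let $A_Nu=zu$ with $u\neq0$. Since $\Delta u=\div(\nabla u+\nabla u^T)$, testing with $\bar u$ gives
$$z\|u\|_{L_2}^2=\tfrac12\|\nabla u+\nabla u^T\|_{L_2}^2+\alpha\|u\|_{L_2(\Sigma)}^2 .$$
So $z\ge0$. If $z=0$ and $\alpha>0$, then $\nabla u+\nabla u^T=0$ and $u|_\Sigma=0$. Then $u$ is harmonic with zero trace, which is impossible.

Now let $\sigma(A)\subset(0,\infty)$. By continuity of the resolvents, \eqref{eq:key} holds for all $\lambda\in\overline{\Lambda_{\pi-\phi}}$. Together with \eqref{eq:B}, this shows that $A$ is sectorial of angle $0$. Let $h$ be bounded and holomorphic on $\Lambda_{2\phi}$, with polynomial decay at $0$ and $\infty$. Inserting \eqref{eq:key} into $h(A)=\frac1{2\pi i}\int_{\partial\Lambda_\phi}h(z)(z-A)^{-1}dz$, we get
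$$\|h(A)f-R\,h(B)Jf\|_{L_q}\le C\|h\|_\infty\|f\|_{L_q}\int_0^\infty(1+r)^{-3/2}\,dr .$$
Hence $\|h(A)\|\le C\|h\|_\infty$ by (S). Since $\phi$ was arbitrary, parts (a) and (b) of Theorem \ref{thm:main} are proved for the strong operator.

\section{Interpolation spaces and the weak Stokes operator}\label{sec:weak}

Let $A=\omega+A_N$ with $\sigma(A)\subset(0,\infty)$, and put $X_0=L_{q,\sigma}$, $X_1=D(A_N)$. We let $\fF_\theta$ stand for $[\cdot,\cdot]_\theta$ or $(\cdot,\cdot)_{\theta,p}$, and $F^s$ for $H^s_q$ or $B^s_{qp}$, respectively. The scalar result we need is the following.

\smallskip\noindent
\textbf{(I)} \emph{Interpolation with boundary conditions} \cite{Se,Gu}, \cite[Sect.~5]{Am}. Let $0<s<2$. For the Dirichlet Laplacian, $\fF_{s/2}(L_q,D(\Delta))$ is $F^s$ if $s<1/q$, and $\{b\in F^s:b|_\Sigma=0\}$ if $s>1/q$. For the Neumann Laplacian, it is $F^s$ if $s<1+1/q$, and $\{b\in F^s:\partial_\nu b=0\}$ if $s>1+1/q$.

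\smallskip
We also use the reiteration and duality theorems \cite{Tr}, and the retraction principle: if $c:(Y_0,Y_1)\to(E_0,E_1)$ and $r:(E_0,E_1)\to(Y_0,Y_1)$ are bounded maps of couples with $rc=I$ and $Y_1\subset Y_0$, then $\fF_\theta(Y_0,Y_1)=\{u\in Y_0:cu\in\fF_\theta(E_0,E_1)\}$.

\subsection{The strong scale}
Let $Q:L_q\to L_{q,\sigma}$ be the dual of the bounded operator $(\omega-\Delta)A^{-1}:L_{q',\sigma}\to L_{q'}$, that is,
$$(Qu|g)=(u|(\omega-\Delta)A^{-1}g),\qquad g\in L_{q',\sigma}.$$
For $u\in L_{q,\sigma}$ we may insert $\PP$ on the right, and find $Qu=u$. For $u\in\cN_q$, \eqref{eq:green} gives $Qu=A^{-1}\PP(\omega-\Delta)u$, so $Q:\cN_q\to X_1$ is bounded. The retraction principle, applied with $r=Q$ and then with $r=R$, yields
\begin{equation}\label{eq:retract}
\fF_\theta(X_0,X_1)=L_{q,\sigma}\cap\fF_\theta(L_q,\cN_q)=\{u\in L_{q,\sigma}:\ Ju\in\fF_\theta(L_q,D(B))\}.
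\end{equation}
Put $s=2\theta$. For $s=1+1/q$, the first equality is the assertion of Theorem \ref{thm:main}(c). For all other $s\in[1,2)$, the assertion follows from the second equality, (I) and Lemma \ref{lem:JR}, since $J$ and $R$ are multipliers on $F^s$ and $u\cdot\nu=0$ holds automatically. In particular $[X_0,X_1]_{1/2}=H^1_{q,\sigma}$. For $0<s<1$, reiteration and the retraction principle with $r=\PP$ give
\begin{equation}\label{eq:low}
\fF_{s/2}(X_0,X_1)=\fF_s(L_{q,\sigma},H^1_{q,\sigma})=L_{q,\sigma}\cap\fF_s(L_q,H^1_q)=L_{q,\sigma}\cap F^s .
\end{equation}
This proves the first line of Theorem \ref{thm:main}(c).

\subsection{The weak Stokes operator}
The $\cH^\infty$-calculus implies $D(A^{1/2})=[X_0,X_1]_{1/2}=H^1_{q,\sigma}$, see \cite[1.15.3]{Tr}, and likewise for $q'$. So the dual of $A^{1/2}:H^1_{q',\sigma}\to L_{q',\sigma}$ is an isomorphism
$$V:L_{q,\sigma}\to H^{-1}_{q,\sigma},$$
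and $V$ extends the operator $A^{1/2}$ of $L_{q,\sigma}$. For $u\in X_1$, \eqref{eq:green} gives $(\omega+A_{N,w})u=Au=VA^{1/2}u$. By density, $\omega+A_{N,w}=VA^{1/2}$ on $H^1_{q,\sigma}=VX_1$. In other words,
$$A_{N,w}=VA_NV^{-1}.$$
Parts (a) and (b) of Theorem \ref{thm:main} for the weak operator follow at once. Moreover,
$$[H^{-1}_{q,\sigma},H^1_{q,\sigma}]_{1/2}=V[X_0,X_1]_{1/2}=L_{q,\sigma}.$$
The second line of (c) now follows for $\theta>1/2$ from reiteration and \eqref{eq:low}, and for $\theta<1/2$ by duality. For the real method with $\theta=1/2$ it is a definition. This completes the proof of Theorem \ref{thm:main}.

\section{Critical spaces for the nonlinear problem}\label{sec:crit}

\subsection{The fixed point argument}
Let $A_0$ be an operator with domain $Y_1$ in a UMD space $Y_0$. Assume that, for some $\omega\in\R$, $A=\omega+A_0$ is invertible and has a bounded $\cH^\infty$-calculus of angle less than $\pi/2$. For $\mu\in(1/p,1]$, $u\in L_{p,\mu}$ means $t^{1-\mu}u\in L_p$, and $u\in H^1_{p,\mu}$ means $u,\partial_tu\in L_{p,\mu}$. Put $Y_\beta=[Y_0,Y_1]_\beta$ and
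$$Y_{\gamma,\mu}=(Y_0,Y_1)_{\mu-1/p,p},\qquad \EE_0(a)=L_{p,\mu}(0,a;Y_0),\qquad \EE_1(a)=H^1_{p,\mu}(0,a;Y_0)\cap L_{p,\mu}(0,a;Y_1).$$

\noindent
\textbf{(M)} \emph{Weighted maximal regularity} \cite{PS04}, \cite[Ch.~3, 4]{PS16}. For $0<a\le\infty$, the space $\EE_1(a)$ embeds into the bounded uniformly continuous $Y_{\gamma,\mu}$-valued functions. For $f\in\EE_0(a)$ and $v_0\in Y_{\gamma,\mu}$, the problem $\partial_tv+Av=f$, $v(0)=v_0$, has a unique solution in $\EE_1(a)$. With $C$ independent of $a$,
$$\|v\|_{\EE_1(a)}+\sup_{t<a}\|v(t)\|_{Y_{\gamma,\mu}}\le C\big(\|f\|_{\EE_0(a)}+\|v_0\|_{Y_{\gamma,\mu}}\big).$$

The next lemma is essentially the semilinear case of \cite{PW17}. As in \cite[Ch.~18]{HNVW}, we use an interpolation inequality in place of the mixed derivative theorem.

\begin{Lem}\label{lem:fix}
Let $\beta\in(1/2,1)$, $\mu=2\beta-1+1/p\le1$, and let $G:Y_\beta\times Y_\beta\to Y_0$ be bilinear and bounded. For each $u_0\in Y_{\gamma,\mu}$, the problem
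$$\partial_tu+A_0u=G(u,u),\qquad u(0)=u_0,$$
has a unique maximal solution on an interval $[0,t_+)$, with $u\in\EE_1(a)$ for all $a<t_+$. Moreover:
\begin{enumerate}
\item[(i)] For $a<t_+$, the map $u_0\mapsto u\in\EE_1(a)$ is defined and Lipschitz near $u_0$, and
$$u\in C([0,t_+);Y_{\gamma,\mu})\cap C((0,t_+);Y_{\gamma,1}).$$
\item[(ii)] For each $a<\infty$ there is $r(a)>0$ such that $\|u_0\|_{Y_{\gamma,\mu}}\le r(a)$ implies $t_+>a$.
\item[(iii)] If $\omega<0$, there is $r>0$ such that $\|u_0\|_{Y_{\gamma,\mu}}\le r$ implies $t_+=\infty$ and $\|u(t)\|_{Y_{\gamma,1}}\le Ce^{\omega t}\|u_0\|_{Y_{\gamma,\mu}}$ for $t\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By reiteration, $(Y_{\gamma,\mu},Y_1)_{1/2,1}=(Y_0,Y_1)_{\beta,1}\hookrightarrow Y_\beta$. Hence $\|v\|_{Y_\beta}^2\le C\|v\|_{Y_{\gamma,\mu}}\|v\|_{Y_1}$. With $\ZZ(a)=L_{2p,(1+\mu)/2}(0,a;Y_\beta)$, this and H\"older's inequality give
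\begin{equation}\label{eq:Z}
\|v\|_{\ZZ(a)}^2\le C\|v\|_{L_\infty(0,a;Y_{\gamma,\mu})}\|v\|_{L_{p,\mu}(0,a;Y_1)},\qquad \|G(v,w)\|_{\EE_0(a)}\le C\|v\|_{\ZZ(a)}\|w\|_{\ZZ(a)} .
\end{equation}
Let $\cG(v,w)$ be the solution in (M) with $f=e^{\omega t}G(v,w)$ and $v_0=0$. For $v=e^{-\omega t}u$, the problem becomes
$$v=e^{-tA}u_0+\cG(v,v).$$
By (M) and \eqref{eq:Z}, $\cG$ maps $\ZZ(a)\times\ZZ(a)$ into both $\ZZ(a)$ and $\EE_1(a)$, with norm at most $\kappa=C\max\{1,e^{\omega a}\}$. Similarly, $\|e^{-tA}u_0\|_{\ZZ(\infty)}\le C\|u_0\|_{Y_{\gamma,\mu}}$.

If $\|e^{-tA}u_0\|_{\ZZ(a)}<1/(8\kappa)$, the right-hand side is a $\frac12$-contraction of the closed ball of radius $1/(4\kappa)$ in $\ZZ(a)$. The fixed point lies in $\EE_1(a)$ and is Lipschitz in $u_0$. The smallness condition is open in $u_0$. It holds for any given $u_0$ if $a$ is small, by dominated convergence. It holds for any given $a$ if $u_0$ is small, and here $a=\infty$ is allowed if $\omega<0$.

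For uniqueness, let two solutions $v,w$ agree on $[0,\tau]$, $\tau\ge0$, and let $\chi$ be the indicator function of $(\tau,\tau+\delta)$. On $(0,\tau+\delta)$ we have $v-w=\cG(\chi v,v-w)+\cG(v-w,\chi w)$. The $\ZZ$-norms of $\chi v$ and $\chi w$ tend to $0$ with $\delta$, so $v=w$ on $[0,\tau+\delta]$ for small $\delta$.

If $u\in\EE_1(a)$ is a solution, then $u([0,a])$ is compact in $Y_{\gamma,\mu}$. So the local existence time is uniform near this set. Restarting on finitely many overlapping intervals continues $u$ beyond $a$ and gives the Lipschitz dependence on $[0,a]$. Finally, the weight is bounded below on $[\delta,\infty)$ for $\delta>0$. The embedding in (M) with $\mu=1$ then gives the continuity in $Y_{\gamma,1}$ and, applied to $v\in\EE_1(\infty)$, the estimate in (iii).
\end{proof}

\subsection{Well-posedness and long-time behaviour}
By Theorem \ref{thm:main}, Lemma \ref{lem:fix} applies to $A_0=A_N$ and $A_0=A_{N,w}$, with some $\omega<0$ if $\alpha>0$. Both base spaces are UMD, being isomorphic to a closed subspace of $L_q$. It remains to choose $\beta$.

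In the \emph{weak setting}, $\langle G(u,v),\varphi\rangle=(u\otimes v|\nabla\varphi)$. For $q>d/2$ take $2\beta-1=d/(2q)$. Then $Y_\beta=H^{d/(2q)}_{q,\sigma}\hookrightarrow L_{2q}$, so $G$ is bounded.

In the \emph{strong setting}, $G(u,v)=-\PP(u\cdot\nabla v)$. For $d/3<q<d$ take $4\beta=1+d/q$. Then $Y_\beta\hookrightarrow H^{2\beta}_q\hookrightarrow L_{q_1}\cap H^1_{q_2}$, where $2d/q_1=d/q-1$ and $2d/q_2=d/q+1$. Since $1/q_1+1/q_2=1/q$, $G$ is bounded.

Reading off the trace spaces from Theorem \ref{thm:main}(c), we arrive at the following result.

\begin{The}\label{thm:crit}
Consider \eqref{eq:NS}--\eqref{eq:BC} in one of two settings.
\begin{enumerate}
\item[(w)] $q>d/2$, $\mu=\frac1p+\frac d{2q}\le1$, and
$$Y_0=H^{-1}_{q,\sigma},\quad Y_1=H^1_{q,\sigma},\quad Y_{\gamma,\mu}=B^{d/q-1}_{qp,\sigma},\quad Y_{\gamma,1}=B^{1-2/p}_{qp,\sigma}.$$
\item[(s)] $d/3<q<d$, $\mu=\frac1p+\frac d{2q}-\frac12\le1$, and
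$$Y_0=L_{q,\sigma},\quad Y_1=D(A_N),\quad Y_{\gamma,\mu}={}_\|B^{d/q-1}_{qp,\sigma},\quad Y_{\gamma,1}={}_\|B^{2-2/p}_{qp,\sigma}.$$
\end{enumerate}
Then each $u_0\in Y_{\gamma,\mu}$ gives rise to a unique maximal solution, with
$$u\in H^1_{p,\mu}(0,a;Y_0)\cap L_{p,\mu}(0,a;Y_1)\qquad\text{for all }a<t_+(u_0).$$
It depends continuously on $u_0$ and belongs to $C([0,t_+);Y_{\gamma,\mu})\cap C((0,t_+);Y_{\gamma,1})$. For any $a<\infty$, it exists on $[0,a]$ if $u_0$ is small enough in $Y_{\gamma,\mu}$. If $\alpha>0$, there is $r>0$ such that for $\|u_0\|_{Y_{\gamma,\mu}}\le r$ the solution is global and tends to $0$ exponentially in $Y_{\gamma,1}$.
\end{The}

The restrictions $2/p+d/(2q)<1$ and $4/p+d/q<3$, under which \cite{PW18} states the convergence, are not needed.

\subsection{Regularity of weak solutions}

\begin{Cor}\label{cor:reg}
In setting {\rm(w)}, let $p>2$ and $q\ge d$. Then
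$$u\in H^1_{p,\rm loc}((0,t_+);L_{q,\sigma})\cap L_{p,\rm loc}((0,t_+);D(A_N)).$$
If $\alpha>0$ and $u_0$ is small in $B^{d/q-1}_{qp,\sigma}$, then $u(t)\to0$ exponentially in $B^{2-2/p}_{qp}$.
\end{Cor}

\begin{proof}
For $q\ge d$ and $\beta>1/2$ we have $H^{2\beta}_q\hookrightarrow L_\infty\cap H^1_q$. So Lemma \ref{lem:fix} applies in the strong setting with weight $1/2$ and trace space $B^{1-2/p}_{qp,\sigma}$. It gives a strong solution $\tilde u$ on some $[0,a]$ with $\tilde u(0)=u(t_0)$, where $a$ is locally uniform in $t_0\in(0,t_+)$. It suffices to show $\tilde u=u(t_0+\cdot)$; the decay then follows from part (iii) of the lemma with $t_0=1$.

The function $g(t)=t^{1/2}\|G(\tilde u,\tilde u)(t)\|_{L_q}$ lies in $L_p(0,a)$. Duhamel's formula and the bound $\|e^{-tA_N}\|_{L_{q,\sigma}\to H^1_q}\le Ct^{-1/2}$ give
$$\|\tilde u(t)-e^{-tA_N}u(t_0)\|_{H^1_q}\le C\int_0^1(1-\tau)^{-1/2}\tau^{-1/2}g(t\tau)\,d\tau .$$
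The right-hand side is in $L_p(0,a)$ by Minkowski's inequality, as $1/2+1/p<1$. Also $e^{-tA_N}u(t_0)\in L_p(0,a;H^1_{q,\sigma})$, by (M) for $A_{N,w}$ with weight $1$. Thus $\tilde u\in L_p(0,a;H^1_{q,\sigma})\cap L_\infty(0,a;B^{1-2/p}_{qp,\sigma})$. By \eqref{eq:Z} and the equation, $\tilde u$ belongs to the solution class of setting (w), where uniqueness holds.
\end{proof}

\section{No-slip boundary conditions}\label{sec:D}

For the condition $u=0$ on $\Sigma$, the pressure is not of lower order, and Section \ref{sec:strong} does not apply. Here, exactly as in \cite{PW18}, one quotes the known result \cite{NS,HiSa}: the Stokes operator $A_D=-\PP\Delta$, with domain $\{u\in H^2_{q,\sigma}:u|_\Sigma=0\}$, is invertible and has a bounded $\cH^\infty$-calculus of angle $0$. This persists for $\omega+A_D$ with small $\omega<0$, because the two resolvents differ by $O((1+|\lambda|)^{-2})$.

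Now replace $\cN_q$ by $\{u\in H^2_q:u|_\Sigma=0\}$ and $\mathfrak a(u,v)$ by $(\nabla u|\nabla v)$. Green's formula holds for $v|_\Sigma=0$, so the construction of $Q$ is unchanged. The first equality in \eqref{eq:retract} and (I) identify the interpolation spaces as the spaces ${}_0H^s_{q,\sigma}$ and ${}_0B^s_{qp,\sigma}$ of \cite[Sect.~5]{PW18}, which carry the condition $u|_\Sigma=0$ for $s>1/q$. The similarity argument and Section \ref{sec:crit} apply as they stand. Hence Theorem \ref{thm:crit} and Corollary \ref{cor:reg}, including the assertions for $\alpha>0$, hold for no-slip conditions in these spaces. This contains \cite[Theorem 5.2]{PW18}.

\begin{thebibliography}{99}\small

\bibitem{AL} A.~Agresti, E.~Luongo, \emph{Global well-posedness and interior regularity of 2D Navier--Stokes equations with stochastic boundary conditions}, arXiv:2306.11081.

\bibitem{Am} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, Teubner-Texte Math. 133 (1993), 9--126.

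\bibitem{AHS} H.~Amann, M.~Hieber, G.~Simonett, \emph{Bounded $H_\infty$-calculus for elliptic operators}, Differential Integral Equations 7 (1994), 613--653.

\bibitem{AEG} C.~Amrouche, M.~Escobedo, A.~Ghosh, \emph{Semigroup theory for the Stokes operator with Navier boundary condition on $L^p$ spaces}, arXiv:1808.02001.

\bibitem{BKP} D.~Bothe, M.~K\"ohne, J.~Pr\"uss, \emph{On a class of energy preserving boundary conditions for incompressible Newtonian flows}, SIAM J. Math. Anal. 45 (2013), 3768--3822.

\bibitem{CQ} G.-Q.~Chen, Z.~Qian, \emph{A study of the Navier--Stokes equations with the kinematic and Navier boundary conditions}, arXiv:0901.0147.

\bibitem{DDHPV} R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss, A.~Venni, \emph{New thoughts on old results of R.\,T.~Seeley}, Math. Ann. 328 (2004), 545--583.

\bibitem{DR} X.\,T.~Duong, D.\,W.~Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional calculus}, J. Funct. Anal. 142 (1996), 89--128.

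\bibitem{FM} H.~Fujita, H.~Morimoto, \emph{On fractional powers of the Stokes operator}, Proc. Japan Acad. 46 (1970), 1141--1143.

\bibitem{Gi} Y.~Giga, \emph{Domains of fractional powers of the Stokes operator in $L_r$ spaces}, Arch. Rational Mech. Anal. 89 (1985), 251--265.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GS} G.~Grubb, V.\,A.~Solonnikov, \emph{Boundary value problems for the nonstationary Navier--Stokes equations treated by pseudo-differential methods}, Math. Scand. 69 (1991), 217--290.

\bibitem{Gu} D.~Guidetti, \emph{On interpolation with boundary conditions}, Math. Z. 207 (1991), 439--460.

\bibitem{HiSa} M.~Hieber, J.~Saal, \emph{The Stokes equation in the $L^p$-setting: well-posedness and regularity properties}, in: Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018.

\bibitem{HS} P.~Hobus, J.~Saal, \emph{Stokes and Navier--Stokes equations subject to partial slip on uniform $C^{2,1}$-domains in $L_q$-spaces}, arXiv:2003.05801.

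\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, L.~Weis, \emph{Analysis in Banach Spaces, Vol.~III}, Springer, 2023.

\bibitem{Ku} P.\,C.~Kunstmann, \emph{$H^\infty$-calculus for the Stokes operator with Hodge, Navier, and Robin boundary conditions on unbounded domains}, arXiv:2504.18895.

\bibitem{LLP} J.-G.~Liu, J.~Liu, R.\,L.~Pego, \emph{Stability and convergence of efficient Navier--Stokes solvers via a commutator estimate}, Comm. Pure Appl. Math. 60 (2007), 1443--1487.

\bibitem{MR} N.~Masmoudi, F.~Rousset, \emph{Uniform regularity for the Navier--Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. 203 (2012), 529--575.

\bibitem{MM} M.~Mitrea, S.~Monniaux, \emph{The nonlinear Hodge--Navier--Stokes equations in Lipschitz domains}, Differential Integral Equations 22 (2009), 339--356.

\bibitem{NS} A.~Noll, J.~Saal, \emph{$H^\infty$-calculus for the Stokes operator on $L_q$-spaces}, Math. Z. 244 (2003), 651--688.

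\bibitem{Ou} E.\,M.~Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PS04} J.~Pr\"uss, G.~Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces}, Arch. Math. 82 (2004), 415--431.

\bibitem{PS16} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{PSW18} J.~Pr\"uss, G.~Simonett, M.~Wilke, \emph{Critical spaces for quasilinear parabolic evolution equations and applications}, arXiv:1708.08550.

\bibitem{PW17} J.~Pr\"uss, M.~Wilke, \emph{Addendum to the paper ``On quasilinear parabolic evolution equations in weighted $L_p$-spaces II''}, arXiv:1612.05884.

\bibitem{PW18} J.~Pr\"uss, M.~Wilke, \emph{On critical spaces for the Navier--Stokes equations}, arXiv:1703.08714.

\bibitem{Sa06} J.~Saal, \emph{Stokes and Navier--Stokes equations with Robin boundary conditions in a half-space}, J. Math. Fluid Mech. 8 (2006), 211--241.

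\bibitem{Se} R.~Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. 44 (1972), 47--60.

\bibitem{SSW} Y.~Shao, G.~Simonett, M.~Wilke, \emph{The Navier--Stokes equations on manifolds with boundary}, arXiv:2311.01221.

\bibitem{SS} C.\,G.~Simader, H.~Sohr, \emph{A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains}, in: Mathematical Problems Relating to the Navier--Stokes Equation, World Scientific, 1992, 1--35.

\bibitem{Tr} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
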